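\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{{\bar k}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ord}{\operatorname{ord}}

\title{The inverse problem of difference Galois theory over non-closed fields of constants}
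\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every field $k$ of characteristic zero, we determine the linear algebraic groups over $k$ that are Galois groups of linear difference equations over $k(x)$. We treat the shift, $q$-dilations and Mahler operators. All connected groups occur. For disconnected groups there is an arithmetic obstruction, and we show that it is the only one.
\end{abstract}

\maketitle

\section*{Introduction}

The difficulty of an inverse Galois problem depends very much on the constants. Finite groups are easily realized over $\C(x)$, while the regular inverse Galois problem over $\Q(x)$ is open. For linear differential equations the situation is the same, because the inverse problem over $\Q(x)$ contains the regular inverse Galois problem as a special case.

We show that for linear difference equations the inverse problem can be solved completely over $\Q(x)$, and indeed over $K=k(x)$ for every field $k$ of characteristic zero. We equip $K$ with the endomorphism $\phi(f)=f\circ\tau$, where $\tau$ is one of the three classical operators:
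\begin{enumerate}
\item[(S)] $\tau(x)=x+1$;
\item[(Q)] $\tau(x)=qx$, where $q\in k^\times$ is not a root of unity;
\item[(M)] $\tau(x)=x^d$, where $d\geq 2$.
\end{enumerate}
We put $d=1$ in cases (S) and (Q), and $q=1$ in cases (S) and (M). The Galois group of a Picard-Vessiot ring for an equation $\phi(y)=Ay$ with $A\in\GL_r(K)$ is a linear algebraic group over $k$. We call the $k$-groups that arise in this way the \emph{difference Galois groups} over $K$.

For the shift and algebraically closed $k$, van der Put and Singer \cite{PS} conjectured, and Feng \cite{Feng26} recently proved, that $G$ is a difference Galois group if and only if $\pi_0(G)=G(\kb)/G^\circ(\kb)$ is cyclic. Over a general field, no condition on the component group can give the answer. For example, the $\Q$-group
\begin{equation}\label{eq: circle}
\left\{\begin{pmatrix}a&-b\\ b&a\end{pmatrix}\ \Big|\ a^2+b^2=\pm1\right\}
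\end{equation}
has two components, and it is not a difference Galois group over $\Q(x)$ for the shift. In case (Q) it occurs for $q=4$, but not for $q=2$ or $q=9$. In case (M) it occurs exactly when $d\equiv1\bmod 4$ (Example \ref{ex: circle}).

Recall that a \emph{pure inner form} of $G$ is the automorphism group of a $G$-torsor over $k$. For each $n$ we fix an $n$-th root $q_n\in\kb$ of $q$, with $q_n=1$ if $q=1$. Our main result reads as follows.

\begin{thm*}[Theorem \ref{thm: main}]
Let $G$ be a linear algebraic group over a field $k$ of characteristic zero.
\begin{enumerate}[\rm(i)]
\item In case {\rm(S)}, $G$ is a difference Galois group over $k(x)$ if and only if some pure inner form $G'$ of $G$ has a $k$-rational point whose class generates $\pi_0(G')$.
\item In cases {\rm(Q)} and {\rm(M)}, $G$ is a difference Galois group over $k(x)$ if and only if there are a pure inner form $G'$ of $G$, an integer $n\geq1$, commuting $k$-homomorphisms $\nu\colon\mu_n\to G'$ and $\lambda\colon\Gm\to G'$, and an element $g\in G'(\kb)$ such that
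$$g^{-1}\nu(\zeta)^dg=\nu(\zeta)\lambda(\zeta)\quad\text{and}\quad\gamma(g)=\nu\big(q_n/\gamma(q_n)\big)g$$
for all $\zeta\in\mu_n(\kb)$ and $\gamma\in\Gal(\kb/k)$, and such that the classes of $g$ and of the $\nu(\zeta)$ generate $\pi_0(G')$.
\end{enumerate}
\end{thm*}

In particular, every connected linear algebraic group over $\Q$ is the Galois group of a recurrence with coefficients in $\Q(x)$. It also follows that the criterion of van der Put and Singer remains valid exactly over the fields of cohomological dimension at most one (Corollary~\ref{cor: dimension one}).

The existence statements come from a result on embedding problems with connected kernel (Theorem \ref{thm: embedding}). We multiply a given equation by a building block that is close to the identity outside a very small disc and runs through a prescribed rational curve in the kernel inside the disc. The singularities of the block are kept apart from their translates under $\tau$. This forces an invariant line to be almost constant on the disc, and so it has to be preserved by the entire curve. The block can be written down over $k$, even if the kernel is anisotropic and the torsor is non-trivial. The necessity of our conditions comes from a normal form at a fixed point of $\tau$ (Proposition \ref{prop: monomial}).

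\medskip

We now describe earlier work and the ideas that we take from it.

\subsection*{Differential equations}
Every linear algebraic group over $k$ is a differential Galois group over $k(x)$ if $k=\R$ \cite{Dyc}, if $k$ is a Laurent series field \cite{BHH}, and more generally if $k$ is a large field of infinite transcendence degree over $\Q$ \cite{BHHP}. The last two results rest on patching. The principle of placing building blocks in separate regions of the line belongs to that method; a version compatible with a shift was given by Bachmayr and Wibmer \cite{BW}. We need no factorization theorem, and therefore no completeness or largeness assumption on $k$.

\subsection*{Difference equations with algebraically closed constants}
For the shift, van der Put and Singer proved that the component group is cyclic, and they realized connected groups and cyclic extensions of tori over $\C(x)$ \cite[Prop. 1.20 and Chapter 8]{PS}. Feng transferred these realizations to all algebraically closed fields \cite{Feng21} and then proved the conjecture \cite{Feng26}. The latter paper is the closest to ours. It realizes $G$ by a matrix $h+O(x^{-2})$ with $h$ semisimple, whose poles are rescaled by an irrational number so that all invariant lines are constant. Two of its devices also appear below. One is a rational curve whose tangent vectors span the Lie algebra. The other, which goes back to Petkov\v{s}ek \cite{Pet}, is to read off the degree of an invariant line from local exponents. For $q$-dilations over $\C(x)$ with $|q|\neq1$, we refer to Etingof \cite{Eti} for connected groups and to Ramis and Sauloy \cite{RS} for further local and global results.

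\subsection*{Difference equations with other constants}
Picard-Vessiot rings and their Galois group schemes make sense over any field of constants (see e.g., \cite{AMT}), and Dreyfus \cite{Dre} studied their existence and uniqueness over real fields. We are not aware of an earlier solution of the inverse problem over $k(x)$, for any of the three operators, for a field $k$ that is not algebraically closed.

\medskip

The article is organized as follows. Section 1 translates the problem into the language of torsors. Section 2 contains a finiteness statement for local exponents. The building blocks are constructed in Section 3, and in Section 4 they are used to solve embedding problems. The normal form and the main result are proved in Section 5. The last section discusses groups that do not occur.

\section{Basics on difference torsors}

In this section we fix our terminology and collect some standard facts. As $\phi$ is not surjective in case (M), we include the short proofs.

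\subsection{Picard-Vessiot rings}
A \emph{$\phi$-ring} is a commutative ring $S$ with an endomorphism $\phi$, and a \emph{$\phi$-ideal} is an ideal $I$ with $\phi(I)\subseteq I$. We call $S$ \emph{$\phi$-simple} if it has exactly two $\phi$-ideals. In that case the ring of constants $S^\phi$ is a field. Note that $K^\phi=k$.

\begin{lem}\label{lem: ideals}
Let $S$ be $\phi$-simple, let $C=S^\phi$, and let $B$ be a $C$-algebra on which $\phi$ acts trivially. Then $(S\otimes_CB)^\phi=B$, and every $\phi$-ideal $I$ of $S\otimes_CB$ is generated by $I\cap B$.
\end{lem}
\begin{proof}
The first claim follows by choosing a basis of $B$. For the second we may assume $I\cap B=0$. If $I\neq0$, choose a non-zero $f=\sum_{i=1}^ms_i\otimes b_i\in I$ with $m$ minimal. The coefficients of $b_1$ in the elements of $I\cap\sum_i S\otimes b_i$ form a non-zero $\phi$-ideal of $S$, so we may assume $s_1=1$. Then $\phi(f)-f$ is shorter than $f$ and hence zero. So $f\in B$, a contradiction.
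\end{proof}

A \emph{Picard-Vessiot ring} for $\phi(y)=Ay$ is a $\phi$-simple $K$-algebra $R=K[Y,1/\det(Y)]$ with $\phi(Y)=AY$ and $R^\phi=k$. Its \emph{Galois group} $G$ is the functor that sends a $k$-algebra $B$ to the group of $\phi$-automorphisms of $R\otimes_kB$ over $K\otimes_kB$. It is represented by $k[G]=(R\otimes_KR)^\phi$, and $R\otimes_KR\simeq R\otimes_kk[G]$. The usual proof of this (see \cite{AMT}) only uses Lemma \ref{lem: ideals}.

\subsection{Torsors}
Let $G$ be a linear algebraic group over $k$.

\begin{Def}
A \emph{$\phi$-torsor} under $G$ is a right $G$-torsor $Z=\Spec(R)$ over $K$, together with an extension of $\phi$ to $R$ that commutes with the coaction $R\to R\otimes_kk[G]$. We call $Z$ \emph{full} if $R$ is $\phi$-simple and $R^\phi=k$.
\end{Def}

Such an extension of $\phi$ is the same as an isomorphism of torsors $\Phi\colon Z\to\tau^*Z$, which we call a \emph{$\phi$-structure} on $Z$. We use the same term over $\phi$-fields other than $K$. A \emph{reduction} of the $\phi$-torsor $Z$ to a closed subgroup $H$ is a point $\sigma\in(Z/H)(K)$ with $\Phi(\sigma)=\tau^*\sigma$. Equivalently, it is an $H$-subtorsor of $Z$ that is defined by a $\phi$-ideal. For a field extension $k'/k$, we write $Z_{k'}$ for the base change of $Z$ to $k'(x)$.

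\begin{lem}\label{lem: full}
The group $G$ is a difference Galois group over $K$ if and only if there is a full $\phi$-torsor under $G$.
\end{lem}
\begin{proof}
The spectrum of a Picard-Vessiot ring is a full $\phi$-torsor under its Galois group. Conversely, let $\Spec(R)$ be full and choose an embedding $G\subseteq\GL_r$. By Hilbert 90 there is a $G$-equivariant closed embedding $\Spec(R)\to\GL_{r,K}$, given by a matrix $Y\in\GL_r(R)$. The matrix $A=\phi(Y)Y^{-1}$ is $G$-invariant, so it lies in $\GL_r(K)$. Thus $R$ is a Picard-Vessiot ring, and $(R\otimes_KR)^\phi=(R\otimes_kk[G])^\phi=k[G]$.
\end{proof}

\begin{lem}\label{lem: criteria}
Let $Z=\Spec(R)$ be a $\phi$-torsor under $G$.
\begin{enumerate}[\rm(i)]
\item For any field extension $k'/k$, $Z$ is full if and only if $Z_{k'}$ is full.
\item If $Z$ is full and $N$ is a closed normal subgroup of $G$, then $Z/N$ is full.
\item If $G$ is finite, then $Z$ is full if and only if $\phi$ permutes the points of the scheme $Z_\kb$ transitively.
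\item If $k=\C$, then $Z$ is full if and only if it has no reduction to a proper closed subgroup.
\end{enumerate}
\end{lem}
\begin{proof}
If $Z$ is full, then $R\otimes_kk'$ is $\phi$-simple with constants $k'$ by Lemma \ref{lem: ideals}. Its localization $R\otimes_Kk'(x)$ is again $\phi$-simple. It has no new constants, because the denominators of a constant form a $\phi$-ideal. The converse in (i), as well as (ii), follows from faithful flatness.

Let $S$ be a $\phi$-simple quotient of $R$. By Lemma \ref{lem: ideals}, the map $K\otimes_kS^\phi\to S$ is injective, so $[S^\phi:k]\leq\dim_KS$. Hence $S^\phi=k$ if $k=\kb$ and $G$ is finite. This gives (iii), as $R$ is then a product of fields. If $k=\C$, we also get $S^\phi=k$, because $\dim_KS$ is at most countable.

For (iv), it is clear that a full torsor has no proper reduction. Conversely, let $S=R/I$ for a maximal $\phi$-ideal $I$, and put $P=\Spec(S)$. By Lemma \ref{lem: ideals}, the ideal $S\otimes_KI$ of $S\otimes_KR=S\otimes_\C\C[G]$ comes from a closed subscheme $H$ of $G$. This means that for points $p$ of $P$ and $h$ of $G$, we have $ph\in P$ if and only if $h\in H$. So $H$ is a subgroup and $P$ is a reduction to $H$. If $H=G$, then $R=S$ and $Z$ is full.
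\end{proof}

Let $E$ be a $G$-torsor over $k$ with automorphism group $G'$. If $Z$ is a $\phi$-torsor under $G$, then its \emph{twist} $\underline{\operatorname{Isom}}_G(E_K,Z)$ is a $\phi$-torsor under $G'$ that becomes isomorphic to $Z$ over $\kb(x)$. Lemma \ref{lem: criteria}(i) therefore gives:

\begin{cor}\label{cor: twist}
A twist of a full $\phi$-torsor is full. In particular, every pure inner form of a difference Galois group is a difference Galois group. \qed
\end{cor}

For a closed normal subgroup $N$ of $G$, let $N_Z=Z\times^GN$, where $G$ acts by conjugation. This is a $K$-form of $N$, and $N_Z(K)$ is the group of automorphisms of the torsor $Z$ that induce the identity on $Z/N$. For $b\in N_Z(K)$ we write $Z^b$ for the torsor $Z$ with the $\phi$-structure $\Phi\circ b$. Thus $Z^b/N=Z/N$ as $\phi$-torsors.

\section{Local exponents of invariant lines}

In cases (S) and (Q), we will bound the degree of an invariant line by looking at the fixed points of $\tau$. For this we need to know that the local exponents range over a finite set that is not affected by small perturbations of the equation.

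Let $F=\C((t))$ and let $\phi$ be a continuous $\C$-automorphism of $F$. We assume that either $\phi(t)=t/(1+t)$, in which case we put $e=2$, or that $\phi(t)/t$ is a constant of infinite order, in which case we put $e=1$. Note that $\phi(f)/f\equiv1\bmod t^e$ for every unit $f$ of $\C[[t]]$.

\begin{lem}\label{lem: exponents}
For every $A\in\GL_r(F)$ there are an integer $M\geq1$ and a finite subset $E$ of $F^\times/(1+t^e\C[[t]])$ with the following property. Suppose that
$$\phi(v)=\rho ABv,$$
where $\rho\in F^\times$, the matrix $B$ is congruent to $1$ modulo $t^M$, and $v\in\C[[t]]^r$ is non-zero modulo $t$. Then the class of $\rho$ lies in $E$.
\end{lem}
\begin{proof}
For a row vector $\ell$, define $\ell_0=\ell$ and $\ell_{i+1}=\phi(\ell_i)AB$. Call $\ell$ cyclic if $\ell_0,\dots,\ell_{r-1}$ is a basis when $B=1$. A cyclic vector $\ell$ exists by \cite[Appendix B]{HS}, and after scaling we may assume $\ell\equiv0\bmod t$. For any row vector $\ell'$, the vector $\ell'+c\ell$ is cyclic for all but finitely many $c\in\C$. So there are $r$ cyclic vectors that are congruent to the standard basis modulo $t$. For each $v$, one of them takes a unit value on $v$. It therefore suffices to fix a cyclic vector $\ell$ and to treat those $v$ for which $f=\ell v$ is a unit.

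For large $M$, the vectors $\ell_0,\dots,\ell_{r-1}$ form a basis for every $B$ under consideration. We obtain a relation $\sum_{i=0}^ra_i\ell_i=0$ with $a_r=1$. Here $a_0\neq0$, since $\ell_1,\dots,\ell_r$ is a basis as well. By increasing $M$ we can make the $a_i$ as close as we like to their values at $B=1$.

Put $\theta=\phi(f)/(\rho f)$, which has the same class as $\rho^{-1}$, and write $\theta^{[i]}=\theta\phi(\theta)\cdots\phi^{i-1}(\theta)$. From $\phi(\ell_iv)=\rho\ell_{i+1}v$ we get $\ell_iv=\theta^{[i]}f$, and so
\begin{equation}\label{eq: riccati}
\sum_{i=0}^ra_i\theta^{[i]}=0.
\end{equation}
Write $\theta=ct^s\eta$ with $c\in\C^\times$ and $\eta=1+\mu t+O(t^2)$. The minimum of the numbers $\ord(a_i)+is$ is attained at least twice. So $-s$ is a slope of the Newton polygon of the $a_i$, and $c$ is a root of a non-zero polynomial determined by the leading coefficients of the $a_i$ along the corresponding edge. For large $M$ these data do not depend on $B$. Hence there are only finitely many possibilities for $(c,s)$. This finishes the proof if $e=1$.

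Let $e=2$ and fix $(c,s)$. Define $b_j\in F$ by $\sum_i a_i(ct^s)^{[i]}X^i=\sum_j b_j(X-1)^j$, and let $T$ be the operator $w\mapsto\eta\phi(w)$ on $F$. Then \eqref{eq: riccati} says that $\sum_j b_j(T-1)^j(1)=0$. By induction on $j$,
$$(T-1)^j(1)=\mu(\mu-1)\cdots(\mu-j+1)\,t^j+O(t^{j+1}).$$
So $\mu$ is a root of $\sum\bar b_jX(X-1)\cdots(X-j+1)$, where $\bar b_j$ is the leading coefficient of $b_j$ and the sum runs over those $j$ for which $\ord(b_j)+j$ is minimal. This polynomial is non-zero, and for large $M$ it does not depend on $B$.
\end{proof}

\section{Building blocks}\label{sec: blocks}

In this section we construct the automorphisms by which a $\phi$-structure will be modified. We assume that $k$ is finitely generated over $\Q$.

\subsection{Choosing a ball}
We fix an embedding $k\subseteq\C$ and an auxiliary absolute value $\|\cdot\|$ on $\C$ as follows. In cases (S) and (M), the embedding is arbitrary and $\|\cdot\|$ is the usual absolute value $|\cdot|$. In case (Q), there is an embedding of $k$ into a local field in which $q$ has absolute value different from one \cite[Lemma 4.1]{Tits72}. If this field is archimedean, we regard it as a subfield of $\C$ and take $\|\cdot\|=|\cdot|$. If it is $p$-adic, we embed it into $\C$ as an abstract field and let $\|\cdot\|$ be an extension of its absolute value. So $\|q\|\neq1$ in case (Q). All limits below refer to the usual topology of $\C$, unless we say otherwise.

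\begin{lem}\label{lem: ball}
Let $\Sigma$ be a finite subset of $\mathbb{P}^1(\C)$. There are $x_0\in\Q^\times$ and a ball $W=\{x\in\C \mid \|x-x_0\|<\varepsilon\}$ with $0<\varepsilon<\|x_0\|$ that have the following property. Every point of $W$ is the term $a_0$ of a sequence $(a_i)_{i\in\Z}$ of pairwise distinct points of $\C\smallsetminus\Sigma$ such that $\tau(a_i)=a_{i+1}$ for all $i$, and $a_i\notin W$ for $i\neq0$.
\end{lem}
\begin{proof}
In cases (S) and (Q), the annulus $\frac12<\|x\|<2$ contains infinitely many rational numbers, but only finitely many points of $\bigcup_{i\in\Z}\tau^i(\Sigma)$. Choose a rational $x_0$ in the annulus that is not among these points. A sufficiently small ball $W$ around $x_0$ avoids $\bigcup_i\tau^i(\Sigma)$ and is disjoint from $\tau^i(W)$ for all $i\neq0$.

In case (M), the numbers $d^i\log|c|$ with $i\in\Z$, $c\in\Sigma$ and $1<|c|<\infty$ form a closed discrete subset of $(0,\infty)$. Choose a rational $x_0>1$ such that $\log x_0$ is not in this set. Every point $a_0$ lies on a sequence with $\tau(a_i)=a_{i+1}$, and then $\log|a_i|=d^i\log|a_0|$. So any sufficiently small $W$ will do.
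\end{proof}

\subsection{Construction of the blocks}\label{subsec: setup}
Let $Z$ be a $\phi$-torsor under $G$, let $N$ be a connected closed normal subgroup of $G$, and let $V$ be a representation of $G$ of dimension $r$. We choose a basis of the $K$-vector space $Z\times^GV$ and let $A\in\GL_r(K)$ be the matrix of $\Phi$. If $b\in N_Z(K)$ has matrix $B$, then $\Phi\circ b$ has matrix $AB$. Hence, if $Z^b_\C$ has a reduction to a subgroup that stabilizes a line in $V_\C$, then the equation
\begin{equation}\label{eq: line}
\phi(y)=\rho ABy
\end{equation}
has a solution with $\rho\in\C(x)^\times$ and $0\neq y\in\C(x)^r$.

We fix an integer $M$ for which Lemma \ref{lem: exponents} holds for $A$, with $t=1/x$ in case (S), and with both $t=x$ and $t=1/x$ in case (Q). In case (M) we take $M=1$.

The connected $K$-group $N_Z$ is unirational \cite[Theorem 18.2]{Bor}. A dominant rational map $u\colon\A^m_K\dashrightarrow N_Z$ is smooth at some $K$-point. After translating on both sides, we may assume that $u$ is smooth at the origin and that $u(0)=1$.

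Next we spread out these data. Extend $Z$ to a torsor $\cZ$ over a dense open subset $U_0$ of $\A^1_k$, such that the chosen basis trivializes the vector bundle $\cZ\times^GV$. Then choose a finite closed subset $\Sigma$ of $\mathbb{P}^1_k$, containing $0$ and $\infty$, whose complement $U$ has the following properties:
\begin{itemize}
\item $U\cup\tau(U)\subseteq U_0$, and $\Phi$ extends to an isomorphism $\cZ\to\tau^*\cZ$ over $U$;
\item there is a polynomial $\Delta\in\cO(U)[t_1,\dots,t_m]$ with $\Delta(x,0)=1$ such that $u$ extends to a $U$-morphism from $\{\Delta\neq0\}\subseteq U\times\A^m$ to $N_\cZ$ that is smooth along $U\times\{0\}$.
\end{itemize}
Let $x_0$ and $W$ be as in Lemma \ref{lem: ball}. Finally, let $\D\subseteq U(\C)$ be an ordinary closed disc around $x_0$ near which $\cZ$ has a holomorphic section. We use this section to identify the fibres of $N_\cZ$ and $\cZ\times^GV$ over $\D$ with $N(\C)$ and $V_\C$.

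\begin{prop}\label{prop: blocks}
There are elements $b_1,b_2,\ldots\in N_Z(K)$, with matrices $B_j$, finite sets $P_j\subseteq W$, and non-zero numbers $\delta_j\to0$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The section $b_j$ is regular on $U(\C)\smallsetminus P_j$. The sets $P_j$ converge to $\{x_0\}$, and $b_j\to1$ locally uniformly on $U(\C)\smallsetminus\{x_0\}$.
\item The entries of $B_j$ and $B_j^{-1}$ are rational functions of bounded degree, and $B_j-1$ vanishes to order at least $M$ at $0$ and at $\infty$.
\item On the complement of a finite subset of $\C$, the maps $\xi\mapsto b_j(x_0+\delta_j/\xi)$ converge locally uniformly to a holomorphic map $\beta$ with values in $N(\C)$. This complement contains $1,\dots,m$, we have $\beta(1)=\dots=\beta(m)=1$, and $\beta'(1),\dots,\beta'(m)$ span $\Lie(N_\C)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $l$ be a large integer. Choose $\psi\in k[x]$ with $\psi(x_0)=1$ that vanishes to order at least $l$ at the finite points of $\Sigma$. By Hermite interpolation, choose $h\in\Q[\xi]^m$ divisible by $\xi^{l+\deg\psi}$ such that $h(i)=0$ and $h'(i)$ is the $i$-th standard basis vector for $i=1,\dots,m$. For $\delta\in\Q^\times$ put
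$$f_\delta(x)=\psi(x)\,h\Big(\frac{\delta}{x-x_0}\Big).$$
This is a polynomial in $\delta$ without constant term. Its coefficients have no pole other than $x_0$, and they vanish to order at least $l$ at all points of $\Sigma$, including $\infty$. If $l$ exceeds the pole orders of the coefficients of $\Delta$, then
\begin{equation}\label{eq: denominator}
\Delta(x,f_\delta(x))=1+\sum_{i\geq1}\delta^ic_i\Big(\frac1{x-x_0}\Big)
\end{equation}
for finitely many polynomials $c_i$, and this function takes the value $1$ on $\Sigma$.

Choose $\delta_j\in\Q^\times$ tending to zero for both $|\cdot|$ and $\|\cdot\|$. (If $\|\cdot\|$ is $p$-adic, take $\delta_j=p^j/(p+1)^j$.) Define
$$b_j=u(x,f_{\delta_j}(x))\in N_Z(K),$$
and let $P_j$ consist of $x_0$ and the zeros of \eqref{eq: denominator} for $\delta=\delta_j$. For either absolute value, the functions $c_i(1/(x-x_0))$ are bounded outside any ball around $x_0$. So $P_j$ converges to $\{x_0\}$ for both absolute values. After omitting finitely many $j$ we have $P_j\subseteq W$. Since $u(x,0)=1$, we obtain (a).

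The entries of the matrices of $u$ and $u^{-1}$ lie in $\cO(U)[t_1,\dots,t_m,1/\Delta]$, and both matrices equal $1$ at $t_1=\dots=t_m=0$. This gives (b), provided that $l$ was chosen large enough. Finally,
$$b_j(x_0+\delta_j/\xi)=u\big(x_0+\delta_j/\xi,\ \psi(x_0+\delta_j/\xi)h(\xi)\big)$$
converges to $\beta(\xi)=u(x_0,h(\xi))$ wherever $\xi\,\Delta(x_0,h(\xi))\neq0$. Now (c) follows from the choice of $h$ and the smoothness of $u$.
\end{proof}

\section{Embedding problems with connected kernel}

We now show that the building blocks enlarge the Galois group as much as possible. The first lemma excludes reductions to subgroups that stabilize an additional line. The second one will exclude the remaining reductions.

\subsection{Two properties of the blocks}
We keep the assumptions and notation of Section \ref{sec: blocks}.

\begin{lem}\label{lem: no line}
Suppose that $N_\C$ stabilizes no line in $V_\C$. Then, for all large $j$, equation \eqref{eq: line} with $B=B_j$ has no solution.
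\end{lem}
\begin{proof}
Otherwise, after passing to a subsequence, there is a solution $(\rho_j,y_j)$ for every $j$. We may assume that the entries of $y_j$ are coprime polynomials. Let $D_j$ be the maximum of their degrees.

We first show that $D_j$ is bounded. The entries of $\phi(y_j)$ are also coprime. So for $a\in\C$, the number $|\ord_a(\rho_j)|$ is at most the largest pole order at $a$ of an entry of $(AB_j)^{\pm1}$. By Proposition \ref{prop: blocks}, we therefore have
$$\rho_j=c\prod_a(x-a)^{n_a},$$
where $a$ runs through the finite points of $\Sigma\cup P_j$, and $\sum_a|n_a|$ is bounded independently of $j$.

In case (M), comparing pole orders at $\infty$ in \eqref{eq: line} gives $dD_j\leq D_j+O(1)$.

In case (S), we apply Lemma \ref{lem: exponents} to $v=x^{-D_j}y_j$, with $t=1/x$. The corresponding scalar is $(1+t)^{-D_j}\rho_j$. It follows that $D_j+\sum_an_aa$ lies in a finite set that does not depend on $j$. As the points $a$ stay bounded, so does $D_j$.

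In case (Q), we apply Lemma \ref{lem: exponents} to $y_j$ at $0$ and to $x^{-D_j}y_j$ at $\infty$. It follows that $c\prod_{a\neq0}(-a)^{n_a}$ and $cq^{-D_j}$ lie in fixed finite subsets of $\C^\times$. The same is then true for $q^{D_j}\prod_{a\neq0}(-a)^{n_a}$. Since $P_j\subseteq W$, the numbers $\|a\|^{\pm1}$ stay bounded. As $\|q\|\neq1$, we again find that $D_j$ is bounded.

After scaling the $y_j$ and passing to a subsequence, we may thus assume that they converge coefficientwise to a vector of polynomials $y\neq0$. Then $\phi(y)=\rho Ay$ for some $\rho\in\C(x)^\times$. The entries of $y$ may have common zeros, and we claim that
\begin{equation}\label{eq: orders}
\ord_{\tau(a)}(y)=\ord_a(y)\quad\text{for all }a\in U(\C)\smallsetminus\{x_0\}.
\end{equation}
On a small circle around $a$, the functions $\rho_j$ converge uniformly to $\rho$. For large $j$ they have no zeros or poles inside the circle. By the argument principle, $\ord_a(\rho)=0$. Since $A$ is invertible at $a$ and $\tau$ is unramified at $a$, this proves \eqref{eq: orders}.

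Let $(a_i)$ be a sequence as in Lemma \ref{lem: ball} with $a_0=x_0$. By \eqref{eq: orders}, $\ord_{a_i}(y)$ is constant for $i\leq0$, and it is also constant for $i\geq1$. As $y$ has only finitely many zeros, we conclude that $y(x_0)\neq0$ and $y(\tau(x_0))\neq0$.

Now evaluate \eqref{eq: line} at $x=x_0+\delta_j/\xi$ and let $j\to\infty$. We find that $A(x_0)\beta(\xi)y(x_0)$ is proportional to $y(\tau(x_0))$. So the line spanned by $\beta(\xi)y(x_0)$ does not depend on $\xi$. Differentiating at $\xi=1,\dots,m$ shows that $\Lie(N_\C)$ stabilizes the line $\C y(x_0)$. Since $N$ is connected, this contradicts the assumption.
\end{proof}

\begin{lem}\label{lem: pole}
For all large $j$ the following holds. If $N'\subsetneq N_\C$ is a closed normal subgroup of $G_\C$, then the image of $b_j$ in $(N_\C/N')_\cZ$ fails to be regular at some point of $P_j$.
\end{lem}
\begin{proof}
Otherwise, after passing to a subsequence, there is for every $j$ such a subgroup $N_j'$ modulo which $b_j$ is holomorphic on $\D$. Choose a linear form $\ell_j$ of norm one on $\Lie(N_\C)$ that vanishes on $\Lie(N_j')$. We may assume that $\ell_j$ converges to a form $\ell\neq0$.

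The function $\ell_j(b_j^{-1}b_j')$ only depends on $b_j$ modulo $N_j'$, so it is holomorphic on $\D$. By Proposition \ref{prop: blocks}(a), it tends to zero on the boundary of $\D$. By the maximum principle it tends to zero uniformly on $\D$. Substituting $x=x_0+\delta_j/\xi$ and passing to the limit, we obtain $\ell(\beta^{-1}\beta')=0$. This contradicts Proposition \ref{prop: blocks}(c).
\end{proof}

\subsection{Modifying a $\phi$-structure}
From now on, $k$ is again an arbitrary field of characteristic zero.

\begin{thm}\label{thm: embedding}
Let $Z$ be a $\phi$-torsor under $G$, and let $N$ be a connected closed normal subgroup of $G$ such that $Z/N$ is full. Then $Z^b$ is full for some $b\in N_Z(K)$.
\end{thm}
\begin{proof}
All data are defined over a finitely generated subfield of $k$. By Lemma \ref{lem: criteria}(i), we may assume that $k$ is finitely generated.

The radical of $N$ and its derived series give a chain of connected normal subgroups of $G$ from $N$ to $1$ whose successive quotients are semisimple or commutative. We work our way down this chain. It thus suffices to prove the following: if $L\subseteq N$ is a connected normal subgroup of $G$ and $N/L$ is semisimple or commutative, then $Z^b/L$ is full for some $b\in N_Z(K)$.

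If $N/L$ is commutative, put $V=0$. Otherwise, let $\Lambda$ be the exterior algebra of $\Lie(N/L)$ and put $V=\Lambda/\Lambda^N$. In both cases $N_\C$ stabilizes no line in $V_\C$. We carry out the construction of Section \ref{subsec: setup} and take $b=b_j$, with $j$ so large that Lemmas \ref{lem: no line} and \ref{lem: pole} apply. For the rest of the proof we extend the constants to $\C$. Let $\sigma$ be a reduction of $Z^b$ to a closed subgroup $H\supseteq L$. By Lemma \ref{lem: criteria}, we have to show that $H=G$. Since $Z/N$ is full, we know that $HN=G$.

We claim that $N'=(H\cap N)^\circ$ is normal in $G$. It is normalized by $H$ and contains $L$. If $N/L$ is commutative, it is therefore also normalized by $N$. In the other case, the top exterior power of $\Lie(N'/L)$ is an $H$-stable line in $\Lambda$. By Lemma \ref{lem: no line}, its image in $V$ is zero. So $N$ fixes this line and normalizes $N'$. This proves the claim.

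Consider $\sigma$ as a rational section of $\cZ/H$. It satisfies $\tau^*\sigma=\Phi(b\sigma)$. Let $a_0\in P_j$ and let $(a_i)$ be as in Lemma \ref{lem: ball}. For $i\neq0$, both $\Phi$ and $b$ are regular at $a_i$, so $\sigma$ is regular at $a_i$ if and only if it is regular at $a_{i+1}$. As $\sigma$ is regular at all but finitely many points, it is regular at $a_0$ and at $a_1$. Hence both $\sigma$ and $b\sigma=\Phi^{-1}(\tau^*\sigma)$ are regular at $a_0$.

The group $N/N'$ acts transitively on $G/H$ with finite stabilizers. Therefore the morphism
$$(N/N')_\cZ\times_{U_0}\cZ/H\to\cZ/H\times_{U_0}\cZ/H,\qquad(n,z)\mapsto(nz,z)$$
is finite. By the valuative criterion of properness, $b$ is regular at $a_0$ modulo $N'$. Since $a_0\in P_j$ was arbitrary, Lemma \ref{lem: pole} gives $N'=N$. So $H=HN=G$.
\end{proof}

For example, let $G=N\rtimes H$ with $N$ connected, and let $R$ be a Picard-Vessiot ring with Galois group $H$. Applying the theorem to $\Spec(R)\times^HG$ shows that $R$ is the ring of $N$-invariants of a Picard-Vessiot ring with Galois group $G$.

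\section{Main result}

By Theorem \ref{thm: embedding}, it remains to decide when there is a $\phi$-torsor $Z$ under $G$ such that $Z/G^\circ$ is full. We will see that it is enough to consider monomial $\phi$-structures on torsors induced from Kummer coverings.

\subsection{Monomial $\phi$-structures}\label{subsec: monomial}

\begin{Def}
A \emph{$(q,d)$-datum} in $G$ consists of an integer $n\geq1$, commuting $k$-homomorphisms $\nu\colon\mu_n\to G$ and $\lambda\colon\Gm\to G$, and an element $g\in G(\kb)$ such that
\begin{equation}\label{eq: datum}
g^{-1}\nu(\zeta)^dg=\nu(\zeta)\lambda(\zeta)\quad\text{and}\quad\gamma(g)=\nu\big(q_n/\gamma(q_n)\big)g
\end{equation}
for all $\zeta\in\mu_n(\kb)$ and $\gamma\in\Gal(\kb/k)$. It is \emph{generating} if the classes of $g$ and of the $\nu(\zeta)$ generate $\pi_0(G)$.
\end{Def}

Fix a $k$-homomorphism $\nu\colon\mu_n\to G$. Let $F$ be $k(t)$ or $k((t))$, equipped with a $k$-endomorphism $\phi$ such that $\phi(t)=qt^dw^n$ for some $w\in F^\times$. Put $F_1=F\otimes_k\kb$ and $F_n=F_1(z)\subseteq\kb((z))$, where $z^n=t$. The extension $F_n/F$ is Galois with group $\Pi=\mu_n(\kb)\rtimes\Gal(\kb/k)$. Let $Z_\nu$ be the $G$-torsor over $F$ that is induced by $\nu$ from the $\mu_n$-torsor $z^n=t$. We let $\Pi$ act on $G(\kb((z)))$ by
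$$(\zeta*a)(z)=\nu(\zeta)^d\,a(\zeta z)\,\nu(\zeta)^{-1},\qquad\gamma*a=\nu\big(\gamma(q_n)/q_n\big)\,\gamma(a).$$

\begin{lem}\label{lem: descent}
\begin{enumerate}[\rm(i)]
\item The $\phi$-structures on $Z_\nu$ correspond to the $\Pi$-fixed elements $a$ of $G(F_n)$.
\item The $\phi$-structure given by $a$ permutes the points of $(Z_\nu/G^\circ)_{F_1}$ transitively if and only if the classes of $a$ and of the $\nu(\zeta)$ generate $\pi_0(G)$.
\item Let $g\in G(\kb)$ and let $\lambda$ be a cocharacter of $G_\kb$. Then $g\lambda(z)^{-1}$ is fixed by $\Pi$ if and only if $(n,\nu,\lambda,g)$ is a $(q,d)$-datum.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $\phi$ to a $\kb$-endomorphism of $F_n$ by $\phi(z)=q_nz^dw$. The root $z$ of $t$ defines an $F_n$-point $s$ of $Z_\nu$, and the root $\phi(z)$ of $\phi(t)$ defines an $F_n$-point $s'$ of the pullback of $Z_\nu$ under $\phi$. We have
$$\zeta(s)=s\nu(\zeta),\quad\zeta(s')=s'\nu(\zeta)^d,\quad\gamma(s)=s,\quad\gamma(s')=s'\nu\big(\gamma(q_n)/q_n\big).$$
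An isomorphism between the two torsors over $F_n$ has the form $s\mapsto s'a$ with $a\in G(F_n)$. So (i) follows by Galois descent.

Let $C$ be the image of $\mu_n(\kb)$ in $\pi_0(G)$ and let $\bar a$ be the class of $a$. As $a$ is fixed by $\mu_n(\kb)$, the element $\bar a$ normalizes $C$. The points of $(Z_\nu/G^\circ)_{F_1}$ correspond to the cosets $Ch$ in $\pi_0(G)$, and $\phi$ acts by $Ch\mapsto C\bar ah$. This proves (ii).

For (iii), put $a=g\lambda(z)^{-1}$. At $z=1$, the equations $\zeta*a=a$ and $\gamma*a=a$ become \eqref{eq: datum}. Given \eqref{eq: datum}, they say that $\nu(\zeta)$ commutes with $\lambda$ and that $\gamma(\lambda)=\lambda$.
\end{proof}

The next proposition is an equivariant form of the Cartan decomposition.

\begin{prop}\label{prop: monomial}
Suppose that $G^\circ$ is reductive and that $a\in G(\kb((z)))$ is fixed by $\Pi$. Then there is a $(q,d)$-datum $(n,\nu,\lambda,g)$ such that $g$ and $a$ have the same class in $\pi_0(G)$.
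\end{prop}
\begin{proof}
Put $\cO=\kb[[z]]$. The double cosets of $G^\circ(\cO)$ in $G^\circ(\kb((z)))$ correspond bijectively to the conjugacy classes of cocharacters of $G^\circ_\kb$ \cite[3.3.3]{Tits79}. So we can write
$$a=p_1\chi(z)p_2,$$
where $p_1,p_2\in G(\cO)$ and $\chi$ is a cocharacter of $G_\kb$. Let $U^\pm$ be the unipotent group of all $u\in G(\kb)$ with $\lim_{z\to0}\chi(z)^{\pm1}u\chi(z)^{\mp1}=1$. To the decomposition we attach
$$m=p_1(0)\chi(z)p_2(0),\qquad U_1=p_1(0)U^-p_1(0)^{-1},\qquad U_2=p_2(0)^{-1}U^+p_2(0).$$
Let $\mathcal{M}$ be the set of the elements $m$ that arise from all decompositions of $a$. We claim that $U_1$ and $U_2$ do not depend on the decomposition, and that $U_1\times U_2$ acts simply transitively on $\mathcal{M}$ by $(u_1,u_2)\cdot m=u_1mu_2^{-1}$.

For $c\in G(\kb)$, replacing $(p_1,\chi,p_2)$ by $(p_1c,c^{-1}\chi c,c^{-1}p_2)$ does not change $m$, $U_1$ or $U_2$. When comparing two decompositions, we may therefore first assume that their right factors lie in $G^\circ(\cO)$. Their cocharacters are then conjugate, so we may assume that they are equal. The second decomposition now has the form $(p_1h_1,\chi,h_2^{-1}p_2)$, where $h_1,h_2\in G(\cO)$ satisfy $h_1=\chi(z)h_2\chi(z)^{-1}$. Comparing matrix entries in a faithful representation in which $\chi$ is diagonal, we find that
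$$h_1(0)=u^-c\quad\text{and}\quad h_2(0)=u^+c$$
with $u^\pm\in U^\pm$ and the same element $c$ of the centralizer of $\chi$. So the second decomposition has the same groups $U_1$ and $U_2$, and it yields the element
$$p_1(0)\,u^-\chi(z)(u^+)^{-1}p_2(0)$$
of $\mathcal{M}$. Every pair $(u^-,u^+)$ occurs, as one sees by taking $h_1=u^-\chi(z)u^+\chi(z)^{-1}$. Different pairs give different elements, because $U^-\cap U^+=1$. This proves the claim.

Since $a$ is fixed by $\Pi$, the triples
$$\big(\nu(\zeta)^dp_1(\zeta z)\chi(\zeta),\ \chi,\ p_2(\zeta z)\nu(\zeta)^{-1}\big)\quad\text{and}\quad\big(\nu(\gamma(q_n)/q_n)\gamma(p_1),\ \gamma(\chi),\ \gamma(p_2)\big)$$
are also decompositions of $a$. They yield $\zeta*m$ and $\gamma*m$. Hence $\Pi$ acts on $\mathcal{M}$. By the claim, it acts compatibly on $U_1\times U_2$: the element $\zeta$ acts by conjugation with $(\nu(\zeta)^d,\nu(\zeta))$, and $\gamma$ acts by the Galois action followed by conjugation with $(\nu(\gamma(q_n)/q_n),1)$. All stabilizers are open. So $\mathcal{M}$ defines a class in $H^1(\Pi,U_1\times U_2)$. This set is trivial, because $\Pi$ is profinite and the quotients of the lower central series of $U_1\times U_2$ are $\Q$-vector spaces.

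Thus $\mathcal{M}$ contains a fixed element. Like every element of $\mathcal{M}$, it has the form $g\lambda(z)^{-1}$, where $\lambda$ is a cocharacter and $g$ has the same class as $a$. We conclude with Lemma \ref{lem: descent}(iii).
\end{proof}

\subsection{The classification}
We use a result of Gille and Pianzola \cite[Section 6.2 and Theorem 8.1]{GP}. For a linear algebraic group $G$ over a field $k$ of characteristic zero, every $G$-torsor over $k((t))$ comes from a loop torsor. In other words, for some $n$ it is given by a cocycle of $\Pi$ with values in $G(\kb)$. The restriction of this cocycle to $\Gal(\kb/k)$ defines a $G$-torsor over $k$. After twisting by it, the cocycle is trivial on $\Gal(\kb/k)$, and its restriction to $\mu_n(\kb)$ is a Galois equivariant homomorphism. So every $G$-torsor over $k((t))$ has a twist of the form $Z_\nu$, where $\nu$ is a $k$-homomorphism from $\mu_n$ to a pure inner form of $G$.

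\begin{thm}\label{thm: main}
Let $G$ be a linear algebraic group over a field $k$ of characteristic zero.
\begin{enumerate}[\rm(i)]
\item In case {\rm(S)}, $G$ is a difference Galois group over $k(x)$ if and only if some pure inner form $G'$ of $G$ has a $k$-rational point whose class generates $\pi_0(G')$.
\item In cases {\rm(Q)} and {\rm(M)}, $G$ is a difference Galois group over $k(x)$ if and only if some pure inner form of $G$ contains a generating $(q,d)$-datum.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that the conditions are sufficient. By Corollary \ref{cor: twist}, we may assume that they hold for $G$ itself. In case (S), let $Z$ be the trivial torsor, with the $\phi$-structure given by left multiplication with the rational point. In the other cases, let $Z=Z_\nu$ over $F=K$, with $t=x$ and $w=1$, and with the $\phi$-structure given by $g\lambda(z)^{-1}$. By Lemmas \ref{lem: criteria}(iii) and \ref{lem: descent}, the torsor $Z/G^\circ$ is full. Theorem \ref{thm: embedding} with $N=G^\circ$ and Lemma \ref{lem: full} show that $G$ is a difference Galois group.

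Conversely, let $Z$ be a full $\phi$-torsor under $G$. By \cite{Mos}, $G$ is the semidirect product of its unipotent radical and a $k$-subgroup $L$. The group $L$ is a difference Galois group by Lemma~\ref{lem: criteria}(ii). Every pure inner form of $L$ is a subgroup of a pure inner form of $G$ with the same component group. We may therefore assume that $G^\circ$ is reductive.

Put $X=\A^1$ in case (S) and $X=\Gm$ otherwise, so that $\tau\colon X\to X$ is finite \'etale. Let $S\subseteq X(\kb)$ be the set of branch points of the finite torsor $Y=(Z/G^\circ)_\kb$. From $Y\simeq\tau^*Y$ we get $\tau^{-1}(S)=S$. Since $S$ is finite, it is empty. So every connected component of $Y$ is the spectrum of $\kb(x)$ in case (S), and of some $\kb(x^{1/e})$ in the other cases.

Let $F=k((t))$, where $t=1/x$ in case (S) and $t=x$ otherwise. By what we have just seen, the components of $Y$ stay connected over $F_1$. As $Y$ is full, $\phi$ permutes the points of $Y_{F_1}$ transitively. After twisting $Z$, and replacing $G$ by the corresponding pure inner form, we may assume that $Z_F=Z_\nu$ for some $\nu\colon\mu_n\to G$. We are now in the situation of Section \ref{subsec: monomial}, with $w=(1+t)^{-1/n}$ in case (S) and $w=1$ otherwise. Lemma \ref{lem: descent} and Proposition \ref{prop: monomial} provide a generating $(q,d)$-datum $(n,\nu,\lambda,g)$. This proves (ii).

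In case (S), the torsor $Y$ is trivial, so $\nu$ takes values in $G^\circ$. Hence the class of $g$ alone generates $\pi_0(G)$. Since $q_n=1$, we have $g\in G(k)$ by \eqref{eq: datum}. This proves (i).
\end{proof}

If $\pi_0(G)$ is generated by the class of a point of $G(k)$, the proof applies with the trivial torsor in all three cases. This gives:

\begin{cor}\label{cor: connected}
Let $G$ be a linear algebraic group over $k$ that is connected, or more generally has a rational point whose class generates $\pi_0(G)$. Then there is an $A\in G(K)$ such that $K[G]$, with $\phi$ given by left multiplication with $A$, is a Picard-Vessiot ring with Galois group $G$. \qed
\end{cor}

\section{Algebraic groups that are not difference Galois groups}

In this section we show that the arithmetic conditions in Theorem \ref{thm: main} are real restrictions.

\subsection{The criterion of van der Put and Singer}
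In case (S), Theorem \ref{thm: main} implies that $G/G^\circ$ is a constant cyclic group scheme for every difference Galois group $G$. We can now say over which fields the converse holds.

\begin{cor}\label{cor: dimension one}
In case {\rm(S)}, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every linear algebraic group $G$ over $k$ for which $G/G^\circ$ is a constant cyclic group is a difference Galois group over $k(x)$.
\item The field $k$ has cohomological dimension at most one.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (ii). A component of $G$ that generates $G/G^\circ$ is a $G^\circ$-torsor over $k$. It has a rational point by Steinberg's theorem \cite[III.2.3]{Ser}, and so (i) holds.

If (ii) fails, there are finite extensions $k''/k'/k$ with $\Br(k''/k')\neq0$ \cite[II.3.1]{Ser}. The $k$-torus $T=R_{k'/k}(R_{k''/k'}\Gm/\Gm)$ satisfies $H^1(k,T)=\Br(k''/k')$. Choose a class of order $m>1$ in this group. The map $\operatorname{Ext}^1(\Z/m\Z,T)\to\operatorname{Ext}^1(\Z,T)=H^1(k,T)$ is surjective onto the $m$-torsion. So there is a commutative extension $G$ of $\Z/m\Z$ by $T$ whose fibre over $1$ has no rational point. Then $G(k)$ does not surject onto $\Z/m\Z$. As $G$ is commutative, it is its only pure inner form. By Theorem \ref{thm: main}, it is not a difference Galois group.
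\end{proof}

\subsection{Examples}
We finish with two groups that have two components.

\begin{ex}
Let $k=\R$ and let $G=\mathrm{O}^*(2n)$ be the isometry group of a non-degenerate skew-hermitian form of rank $n$ over the quaternions. Its two components are given by the values $\pm1$ of the reduced norm. Every pure inner form of $G$ is again the isometry group of such a form, and the reduced norm of an invertible quaternionic matrix is positive. So $G$ is not a difference Galois group over $\R(x)$ for the shift, although it is a differential Galois group over $\R(x)$ by \cite{Dyc}. The orthogonal groups of quadratic forms do occur, since they contain reflections.
\end{ex}

\begin{ex}\label{ex: circle}
Let $k$ be a subfield of $\R$, put $k'=k(\sqrt{-1})$, and let $G$ be the group \eqref{eq: circle}. It is the subgroup of $R_{k'/k}\Gm$ on which the norm $\operatorname{N}$ takes the values $\pm1$. It is its only pure inner form, and $G(k)=G^\circ(k)$. So $G$ does not occur in case (S).

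Let us determine the generating $(q,d)$-data. As $G^\circ$ is anisotropic, $\lambda$ is trivial. Every $k$-homomorphism $\mu_n\to R_{k'/k}\Gm$ takes values in the scalars, and the scalars in $G$ form the group $\mu_4$. So $\nu(\zeta)=\zeta^e$, where $e=jn/4$ and $0\leq j\leq3$. The image of $\nu$ generates $\pi_0(G)$ if and only if $j$ is odd. The second equation in \eqref{eq: datum} says that $g=q_n^{-e}c$ with $c\in k'^\times$.

In case (M), the element $g$ is rational, so $j$ must be odd. The first equation in \eqref{eq: datum} then holds if and only if $d\equiv1\bmod4$.

In case (Q), the first equation is automatic. The value $j=0$ gives no generating datum. For $j=2$ we need $\operatorname{N}(g)=-1$, that is, $-q=\operatorname{N}(c)$. For odd $j$ we only need $g\in G(\kb)$, that is, $q^j=\operatorname{N}(c)^2$. Since $q^4=\operatorname{N}(q)^2$, the conditions on $q$ for $j=1$ and $j=3$ agree. Thus $G$ is a difference Galois group over $k(x)$ if and only if $-q$ is a sum of two squares in $k$, or $q$ is the square of such a sum. This always holds for $k=\R$. For $k=\Q$ it holds for $q=4$ and fails for $q=2$ and $q=9$.
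\end{ex}

\end{document}
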